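\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lema}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{defe}[subsection]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A Torelli theorem for nodal curves via the Chern character}
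\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu and Das showed that an irreducible curve with one node is determined by its moduli space of stable Gieseker bundles of coprime rank and degree, for rank $2$ and genus $g\geq 2$, and for any rank $n\geq 2$ and $g\geq 4$. We give a short proof, valid for all $n\geq 2$ and $g\geq 2$. It uses only the smooth locus of the moduli space, and no Torelli theorem other than the classical one for Jacobians.
\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem, a smooth projective complex curve can be reconstructed from its principally polarized Jacobian. In genus at least $2$ it can also be reconstructed from a moduli space of stable bundles of higher rank, with fixed determinant of degree prime to the rank. This is due to Mumford and Newstead \cite{MN}, Tyurin \cite{Ty}, and Narasimhan and Ramanan \cite{NR}. Kouvidakis and Pantev \cite{KP} removed the condition on the degree in genus at least $3$.

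For an irreducible nodal curve, Namikawa \cite{Na} and Carlson \cite{Ca} obtained the rank one statement when the normalization is not hyperelliptic. In higher rank the moduli space of stable vector bundles is not complete. For curves with one node, Gieseker \cite{Gi} and Nagaraj and Seshadri \cite{NS} constructed a compactification with normal crossing singularities. Following work of Basu \cite{Ba} on reducible curves, Basu, Dan and Kaur \cite{BDK} used limit mixed Hodge structures and N\'eron models to recover the curve from the Gieseker space of rank $2$ and fixed odd determinant. They assume that the genus is at least $4$ and that the normalization is not hyperelliptic. Basu and Das \cite{BD} treated the Gieseker space of fixed degree, with no condition on the normalization. Their main theorem consists of the cases $n=2$, $g\geq 2$ and $n\geq 2$, $g\geq 4$ of the following statement, which we prove here.

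\begin{thm}\label{intro}
Let $n\geq 2$ and $d$ be coprime integers. Let $Y$ and $Y'$ be irreducible projective curves of arithmetic genus at least $2$, each having one node and no other singularity. Let $\cM_Y$ and $\cM_{Y'}$ be their moduli spaces of stable Gieseker bundles of rank $n$ and degree $d$. Then $\cM_Y\cong\cM_{Y'}$ implies $Y\cong Y'$.
\end{thm}

The proof in \cite{BD} stratifies $\cM_Y$ by successive singular loci. Through a study of bundles on chains of rational curves and their automorphisms, it identifies the smallest stratum with a moduli space of parabolic bundles. It then applies the parabolic Torelli theorems of \cite{BBB} and \cite{AG}. We need none of these steps, and no higher rank Torelli theorem for smooth curves.

Our strategy is to discard the boundary. The smooth locus of $\cM_Y$ is the moduli space $U$ of stable vector bundles on $Y$. In low degrees its cohomology is freely generated by K\"unneth components of universal Chern classes, and the generators of degree $2k-1$ form a copy of the mixed Hodge structure $H_1(Y)$. To apply the classical Torelli theorem we must also find the polarization. In genus $2$ this is automatic. In higher genus we take the least $k$ with $2k>n$. Then $\ch_{2k-1}(T_U)$ has no linear term in the generators, and the polarization can be read from its quadratic term. Since only $U$ is used, the theorem also holds for the moduli space of torsion-free sheaves (Corollary \ref{tf}), a case left open in \cite{BD}.

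The idea of embedding the homology of the curve in the cohomology of the moduli space by a universal Chern class comes from \cite{MN,NR}. Arapura and Sastry \cite{AS} used mixed Hodge theory and codimension estimates for non-complete moduli spaces on smooth curves, and \cite{BDK} is the closest Hodge-theoretic work on nodal curves. Computing $\ch(T_U)$ by Riemann--Roch is standard for smooth curves \cite{Ne1,AB}. The step that we have not found in the literature is the recovery of the polarization from this class (Proposition \ref{quadratic}). It replaces the usual appeal to the hard Lefschetz theorem, which is not available on $U$.

\section*{Notations and Conventions}

\begin{itemize}
\item We work over $\CC$. Homology and cohomology are singular, with rational coefficients unless stated otherwise. The integers $n\geq 2$ and $d$ are coprime.

\item $Y$ is a curve as in Theorem \ref{intro}, with node $p$ and arithmetic genus $g$. Its normalization $q:X\to Y$ has genus $h=g-1\geq 1$, and $q^{-1}(p)=\{p_1,p_2\}$. A sheaf $F$ of rank $r$ on $Y$ has degree $\chi(F)+rh$. Objects attached to $Y'$ carry a prime.

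\item $\ell$ is the loop in $Y$ given by a path from $p_1$ to $p_2$, so that $H_1(Y,\ZZ)=H_1(X,\ZZ)\oplus\ZZ\ell$. For a symplectic basis $\alpha_j,\beta_j$ of $H_1(X,\ZZ)$ we put $\theta=\sum_{j=1}^h\alpha_j\wedge\beta_j\in\bigwedge^2H_1(Y)$. This bivector is dual to the intersection form of $X$.

\item For $c\in H^i(Y\times S)$ and $\gamma\in H_j(Y)$, the slant product $c/\gamma\in H^{i-j}(S)$ is the K\"unneth component of $c$ along $\gamma$.

\item The space of \emph{indecomposables} $Q^i(S)$ is the quotient of $H^i(S)$ by the span of products of two classes of positive degree. The image of $H^i(S,\ZZ)$ in it is $Q^i(S)_\ZZ$.
\end{itemize}

\section{Basic definitions and results}

\begin{defe}
Let $Y_0=Y$. For $m\geq 1$, let $Y_m$ be the curve obtained from $X$ by joining $p_1$ to $p_2$ with a chain of $m$ projective lines. A \emph{stable Gieseker bundle} is a vector bundle on some $Y_m$ which is globally generated and of positive degree on each of these lines, and whose direct image on $Y$ is torsion-free and stable.
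\end{defe}

\subsection{The moduli space and its smooth locus}\label{smooth}
Stable Gieseker bundles of rank $n$ and degree $d$, taken up to automorphisms of $Y_m$ over $Y$, have a projective moduli space $\cM_Y$. We use one fact from its construction \cite[Theorem 2 and Appendix]{NS}. At a bundle on $Y_m$, the space $\cM_Y$ is formally isomorphic, up to smooth factors, to the hypersurface $u_0u_1\cdots u_m=0$ at the origin, with one parameter for each node of $Y_m$. Its smooth locus is therefore the locus $m=0$, that is, the moduli space $U$ of stable vector bundles on $Y$. The tangent space of $U$ at $E$ is $H^1(Y,\mathcal End\,E)$, of dimension $n^2h+1$.

\subsection{The moduli stacks}
Let $\cB$ and $\cB_X$ be the smooth stacks of all vector bundles of rank $n$ and degree $d$ on $Y$ and on $X$. Let $\cE$ be the universal bundle on $Y\times\cB$, and put $c_r=c_r(\cE)$. As $n$ and $d$ are coprime, $Y\times U$ also carries a universal bundle $\cE_U$ \cite[Chapter 5, \S7]{Ne2}. It identifies the open substack of stable bundles in $\cB$ with $U\times B\mathbb G_m$. We write
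\[
\rho:\ A:=H^*(\cB)\longrightarrow H^*(U\times B\mathbb G_m)=H^*(U)[z],\qquad \deg z=2,
\]
for restriction. Let $\fm\subset A$ be the ideal of classes of positive degree, and $\fn\subset A$ the ideal generated by the classes of odd degree.

The stack $\cB_X$ has the homotopy type of the classifying space of the gauge group (see \cite{Te}), whose cohomology is as follows.

\begin{thm}[Atiyah--Bott {\cite[Theorem 2.15, Proposition 2.20]{AB}}]\label{AB}
Let $\mathcal V$ be the universal bundle on $X\times\cB_X$. Then $H^*(\cB_X)$ is a free graded-commutative algebra on generators of degree at most $2n$. The odd generators are the classes $c_r(\mathcal V)/\alpha_j$ and $c_r(\mathcal V)/\beta_j$, for $1\leq r\leq n$ and $1\leq j\leq h$. These classes, together with classes of even degree, also generate the ring $H^*(\cB_X,\ZZ)$.
\end{thm}

The next lemma is the one-node case of the result of Namikawa and Carlson. We include the proof because we need it for hyperelliptic and elliptic $X$ too.

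\begin{lema}\label{rankone}
If there is an isomorphism of mixed Hodge structures $\psi:H_1(Y',\ZZ)\to H_1(Y,\ZZ)$ with $\psi(\theta')=\theta$, then $Y\cong Y'$. When $g=2$ the condition on $\theta$ can be omitted.
\end{lema}

\begin{proof}
We have $W_{-1}H_1(Y)=H_1(X)$, and integration identifies $H_1(Y,\CC)/F^0$ with $H^0(X,\Omega^1_X)^*$. The quotient of this space by $H_1(X,\ZZ)$ is the Jacobian $J(X)$. The two generators $\pm\ell$ of $H_1(Y,\ZZ)/H_1(X,\ZZ)$ map to the divisor classes $\pm(p_2-p_1)$. So $\psi$ induces an isomorphism $J(X')\to J(X)$ sending $p_1'-p_2'$ to $\pm(p_1-p_2)$. It respects the principal polarizations if $\psi(\theta')=\theta$, and always does so if $h=1$.

By the classical Torelli theorem \cite[Theorem 12.1]{Mi}, an isomorphism of polarized Jacobians is induced, up to sign, by an isomorphism of curves. Use this to identify $X'$ with $X$. After exchanging $p_1'$ and $p_2'$ if necessary, we get a linear equivalence
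\[
p_1'+p_2\sim p_1+p_2'.
\]
If these divisors are equal, then $p_i'=p_i$, because $p_1\neq p_2$. Otherwise, as $X$ is not rational, they are fibres of a double cover $X\to\PP^1$. Its involution sends $p_1'$ to $p_2$ and $p_2'$ to $p_1$. In both cases $Y\cong Y'$.
\end{proof}

\section{The cohomology of the moduli space of stable vector bundles}

\begin{lema}\label{free}
The algebra $A$ is free graded-commutative on generators of degree at most $2n$. For $1\leq r\leq n$, the map $\gamma\mapsto c_r/\gamma$ induces an isomorphism $H_1(Y)\to Q^{2r-1}(\cB)$ which carries $H_1(Y,\ZZ)$ onto $Q^{2r-1}(\cB)_\ZZ$.
\end{lema}

\begin{proof}
A vector bundle on $Y$ is a vector bundle $V$ on $X$ together with an isomorphism $\phi:V_{p_1}\to V_{p_2}$. Thus $\cB\to\cB_X$ is a fibre bundle with fibre $GL_n$. The restriction of $\cE$ to $\ell\times GL_n$ is the bundle with clutching function the identity of $GL_n$. Hence $c_1/\ell,\dots,c_n/\ell$ restrict, up to sign, to the standard generators of the exterior algebra $H^*(GL_n,\ZZ)$. By the Leray--Hirsch theorem, the square-free monomials in these classes form a basis of $H^*(\cB,\ZZ)$ over $H^*(\cB_X,\ZZ)$. Both assertions now follow from Theorem \ref{AB}.
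\end{proof}

\begin{lema}\label{codim}
The unstable locus in $\cB$ has codimension at least $(n-1)h+1$. Consequently $\rho$ is bijective in degrees at most $2(n-1)h$, and the same holds with integer coefficients.
\end{lema}

\begin{proof}
Let $E=(V,\phi)$. A saturated subsheaf of $E$ of rank $r$, with $0<r<n$, has the form $F=E\cap q_*W$ for a subbundle $W\subset V$. Let $e=\deg W$, and let $b$ be the rank of the map $W_{p_1}\to V_{p_2}/W_{p_2}$ induced by $\phi$. Then $F$ is the kernel of the surjection
\[
q_*W\longrightarrow\phi(W_{p_1})+W_{p_2},\qquad s\longmapsto\phi(s(p_1))-s(p_2).
\]
The target has dimension $r+b$, so $\deg F=e-b$.

Fix $r$, $e$ and $b$. The pairs $W\subset V$ form a smooth stack of dimension
\[
\dim\cB_X+\chi\big(\mathcal Hom(W,V/W)\big)=\dim\cB_X-r(n-r)(h-1)-(ne-rd).
\]
The rank condition on $\phi$ has codimension $(r-b)(n-r-b)$. Adding the two contributions, we see that the bundles $E$ with such a subsheaf have codimension at least
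\begin{equation}\label{count}
r(n-r)h+b^2+(n\deg F-rd).
\end{equation}
If $F$ destabilizes $E$, the last term is at least $1$. This gives the bound. The second assertion follows because, on a smooth stack, cohomology with supports in a closed substack of codimension $c$ vanishes in degrees less than $2c$.
\end{proof}

\begin{prop}\label{hodge}
Let $1\leq r\leq\min\{n,(n-1)h\}$. Then $\gamma\mapsto c_r(\cE_U)/\gamma$ induces an isomorphism of mixed Hodge structures $H_1(Y)(-r)\to Q^{2r-1}(U)$ which carries $H_1(Y,\ZZ)$ onto $Q^{2r-1}(U)_\ZZ$.
\end{prop}

\begin{proof}
Adjoining the even variable $z$ changes neither the odd indecomposables nor their lattices. So the map is bijective, and matches the lattices, by Lemmas \ref{free} and \ref{codim}. Cup products and the K\"unneth isomorphism are morphisms of mixed Hodge structures, and $c_r(\cE_U)$ is a Hodge class of type $(r,r)$ \cite[\S\S8.2, 9.1]{De}. Hence the map is a bijective morphism of mixed Hodge structures, and so an isomorphism.
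\end{proof}

In one case we will need to go just beyond the range of Lemma \ref{codim}. For this we use a classical family of extensions (compare \cite{Be}).

\begin{lema}\label{genus3}
If $(n,g)=(2,3)$, then $\rho$ is injective on $\fn\cap A^6$.
\end{lema}

\begin{proof}
The kernel of $\rho$ in degree $6$ is spanned by the classes of the codimension $3$ components of the unstable locus. By \eqref{count}, the only possible such component is the closure $Z$ of the irreducible locus of bundles with a line subbundle of degree $(d+1)/2$. So we may assume that $Z$ has codimension $3$. It suffices to find $f:\PP^4\to\cB$ with $f^*[Z]\neq 0$, since $f^*$ kills $\fn$.

Take line bundles $L_1$, $L_2$ on $Y$ of degrees $(d-3)/2$, $(d+3)/2$. The line bundle $N=L_2\otimes L_1^{-1}\otimes\omega_Y$ has degree $7$, so it is globally generated and $h^0(N)=5$. By Serre duality, the non-split extensions $0\to L_1\to E\to L_2\to 0$ are parametrized by the space $\PP^4$ of lines in $H^0(N)^*$. This defines $f$.

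A destabilizing subsheaf of such an $E$ has degree at least $\deg L_2-1$. It injects into $L_2$, and not onto it, so it is a lift of $\mathcal I_yL_2$, where $\mathcal I_y$ is the ideal of a point $y\in Y$. By Serre duality again, $\mathcal I_yL_2$ lifts to $E$ exactly when the extension class vanishes on $H^0(\mathcal I_yN)$. So the unstable extensions form the image of the map $Y\to\PP^4$ defined by $N$. For $y\neq p$ the lift is a line subbundle, so this curve is $f^{-1}(Z)$. It has the expected codimension $3$, and $\cB$ is smooth. Hence $f^*[Z]$ is a positive multiple of its class.
\end{proof}

\section{The Chern character of the tangent bundle}

Put $\cF=\mathcal End\,\cE$. Since $\cF$ is self-dual, $\ch_i(\cF)=0$ for odd $i$. For $i\geq 1$ define
\begin{equation}\label{ti}
t_i=h\cdot\ch_i(\cF)/[p]-\ch_{i+1}(\cF)/[Y]\ \in A^{2i}.
\end{equation}

\begin{lema}\label{grr}
We have $\rho(t_i)=\ch_i(T_U)$.
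\end{lema}

\begin{proof}
Over the stable locus, $\cF$ is the pull-back of $\cF_U=\mathcal End\,\cE_U$. Let $\pi$ denote projection to $U$. Then $\pi_*\cF_U=\mathcal O_U$ and $R^1\pi_*\cF_U=T_U$. The exact sequence
\[
0\to\cF_U\to q_*q^*\cF_U\to\cF_U|_{p\times U}\to 0
\]
and Grothendieck--Riemann--Roch for $X\times U\to U$ give
\[
1-\ch(T_U)=\ch(\cF_U)/[Y]+(1-h)\ch(\cF_U)/[p]-\ch(\cF_U)/[p].\qedhere
\]
\end{proof}

From now on $k=\lfloor n/2\rfloor+1$, so that $2\leq k\leq n<2k$. Write $Q^i=Q^i(\cB)$. As $A$ is free, the part of $\fm^2/\fm^3$ of degree $4k-2$ is
\begin{equation}\label{sym}
{\textstyle\bigwedge^2}Q^{2k-1}\ \oplus\bigoplus_{0<i<2k-1}Q^i\otimes Q^{4k-2-i}.
\end{equation}
Lemma \ref{free} identifies the first summand with $\bigwedge^2H_1(Y)$.

\begin{prop}\label{quadratic}
The class $t_{2k-1}$ lies in $\fm^2$. Its component in the first summand of \eqref{sym} is $2\lambda\theta$, where $\lambda$ is a non-zero rational number depending only on $n$.
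\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ be the Chern roots of $\cE$, and let $\bar c_r$ be the $r$-th elementary symmetric function of the $x_i-\frac1nc_1$. Then $\bar c_1=0$, and
\[
\ch_{2k}(\cF)=\frac1{(2k)!}\sum_{i,j}(x_i-x_j)^{2k}=P(\bar c_2,\dots,\bar c_n)
\]
for a polynomial $P$ depending only on $n$. It has no linear term, because $2k>n$. All K\"unneth components of $\bar c_2,\dots,\bar c_n$ lie in $\fm$. Hence $t_{2k-1}=-P/[Y]$ lies in $\fm^2$, and modulo $\fm^3$ only the quadratic monomials $\bar c_r\bar c_{2k-r}$ of $P$ contribute to it.

The odd K\"unneth components of $\bar c_r$ have degree $2r-1$, so only $\bar c_k^{\,2}$ contributes to the first summand of \eqref{sym}. Since $[Y]=q_*[X]$, we have
\begin{equation}\label{square}
\bar c_k^{\,2}/[Y]=2(\bar c_k/[p])(\bar c_k/[Y])-2\sum_{j=1}^h(\bar c_k/\alpha_j)(\bar c_k/\beta_j).
\end{equation}
The first term is a product of even classes. The difference $\bar c_k-c_k$ is a combination of products of at least two Chern classes, so $\bar c_k/\gamma\equiv c_k/\gamma\pmod{\fm^2}$ for $\gamma\in H_1(Y)$. Thus the required component is $2\lambda\theta$, where $\lambda$ is the coefficient of $\bar c_k^{\,2}$ in $P$.

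To compute $\lambda$, specialize $x_1,\dots,x_k$ to the $k$-th roots of unity and the other $x_i$ to $0$. Then $\bar c_k=\pm1$ and the other $\bar c_r$ vanish, so $P=\lambda$. The power sums $s_m=\sum_ix_i^m$ with $0\leq m\leq 2k$ vanish, except for $s_0=n$ and $s_k=s_{2k}=k$. Therefore
\[
(2k)!\,\lambda=\sum_{m=0}^{2k}(-1)^m\binom{2k}{m}s_ms_{2k-m}=2nk+(-1)^k\binom{2k}{k}k^2.
\]
This is non-zero, since $\binom{2k}{k}k\geq 6k>2n$.
\end{proof}

\section{Torelli type theorem}

An isomorphism $\cM_Y\cong\cM_{Y'}$ restricts to an isomorphism of the smooth loci. By \S\ref{smooth}, Theorem \ref{intro} is therefore a consequence of the following.

\begin{thm}\label{main}
Let $n$, $d$, $Y$ and $Y'$ be as in Theorem \ref{intro}. Let $U$ and $U'$ be the moduli spaces of stable vector bundles of rank $n$ and degree $d$ on $Y$ and $Y'$. If there is an isomorphism $\Phi:U\to U'$, then $Y\cong Y'$.
\end{thm}

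\begin{proof}
Comparing dimensions gives $g=g'$. If $g=2$, Proposition \ref{hodge} with $r=1$ turns $\Phi^*$ into an isomorphism of mixed Hodge structures $H_1(Y',\ZZ)\to H_1(Y,\ZZ)$, and Lemma \ref{rankone} applies.

Let $g\geq 3$, so that $k\leq n\leq(n-1)h$. By Proposition \ref{hodge} with $r=k$, the action of $\Phi^*$ on $Q^{2k-1}$ gives an isomorphism of mixed Hodge structures
\[
\psi:H_1(Y',\ZZ)\longrightarrow H_1(Y,\ZZ).
\]
By Lemma \ref{rankone}, it remains to show that $\psi(\theta')=\theta$.

Extend $\Phi^*$ by $z\mapsto z$. The algebra $A'$ is free on generators of degree at most $2n$, and $\rho$ is bijective in these degrees. So there is a homomorphism of graded algebras $\sigma:A'\to A$ with $\rho\sigma=\Phi^*\rho'$. It induces $\psi$ on $Q^{2k-1}$. Since $\Phi^*T_{U'}\cong T_U$, Lemma \ref{grr} gives
\[
\delta_i:=\sigma(t_i')-t_i\in\ker\rho\qquad\text{for all }i\geq 1.
\]
By Lemma \ref{codim}, $\delta_i=0$ for $i\leq(n-1)h$.

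We claim that $\delta_{2k-1}=0$. If $n\geq 3$, then $2k-1\leq n+1\leq(n-1)h$. If $n=2$ and $g\geq 4$, then $2k-1=3\leq h$. This leaves $(n,g)=(2,3)$, where we know that $\delta_1=\delta_2=0$. In rank two, $\ch_2(\cF)=-4\bar c_2$ and $\ch_4(\cF)=\frac43\bar c_2^{\,2}$. So \eqref{ti} and \eqref{square} give
\[
t_3\equiv\tfrac1{6h}\,t_1t_2\pmod{\fn},
\]
and likewise for $Y'$. As $\sigma(\fn')\subset\fn$, we get $\delta_3\in\fn$. Hence $\delta_3=0$ by Lemma \ref{genus3}, and the claim is proved.

Thus $\sigma(t'_{2k-1})=t_{2k-1}$. Being a homomorphism of graded algebras, $\sigma$ respects the decomposition \eqref{sym}. Proposition \ref{quadratic} now gives $2\lambda\psi(\theta')=2\lambda\theta$ with $\lambda\neq0$, as required.
\end{proof}

\begin{coro}\label{tf}
Theorem \ref{intro} remains true with the moduli spaces of stable torsion-free sheaves of rank $n$ and degree $d$ in place of $\cM_Y$ and $\cM_{Y'}$.
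\end{coro}

\begin{proof}
Consider a stable sheaf with stalk $\mathcal O_p^{\,n-b}\oplus\mathcal I_p^{\oplus b}$ at the node. Up to smooth factors, the moduli space at this point is formally isomorphic to the space of pairs of $b\times b$ matrices $(M,N)$ with $MN=NM=0$, at the origin \cite{Fa}. This is singular for $b>0$. So the smooth locus is again $U$, and Theorem \ref{main} applies.
\end{proof}

\begin{rema}
When $n=g=2$, the curve $X$ is elliptic and has just one stable bundle of rank $2$ with a given odd determinant. The parabolic moduli space with fixed determinant used in \cite{BD} is then $\PP^1\times\PP^1$ for every $Y$. So this case needs some other invariant, and in the proof above it is $H^1(U)$.
\end{rema}

\end{document}
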